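\documentclass[aps,tightenlines,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bX}{\mathbf X}
\newcommand{\bG}{\mathbf G}
\newcommand{\V}{\mathcal V}
\begin{document}

\title{Level velocity statistics of hyperbolic chaos: a proof of the $1/\hbar$ law near linear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum sawtooth and generalized standard maps are studied in a scaling window around hyperbolic linear maps, in prime dimensions of maximal period. It is proved, with no randomness in the system, that the variance of level velocity is asymptotic to a positive multiple of $1/\hbar$. As parity is broken, the velocities become Gaussian with exactly the random matrix variance.
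\end{abstract}
\maketitle

\section{Introduction}

Hyperbolic maps of the torus are the simplest systems in which every orbit is unstable, and their quantizations are a standard test of random matrix theory (RMT). The test can be made on the levels or on the eigenstates. Level velocities, the derivatives of quasienergies with respect to a parameter, probe the eigenstates, since they are diagonal matrix elements of the perturbation.

In a chaotic system with $N=(2\pi\hbar)^{-1}$ states, such matrix elements are expected to be Gaussian with variance of order $1/N$ \cite{fp}. Level velocities should then have variance of order $1/\hbar$ \cite{lct}. In Ref.~\cite{sankar} the second moment was computed numerically, at $N=200$, for the sawtooth map and for a generalized standard map (GSM). It was concluded that the RMT prediction holds in the hyperbolic regime.

Much less has been proved. For smooth hyperbolic systems the general bound on the variance of matrix elements is $O(1/\log N)$ \cite{log}, and for the sawtooth map the variance is known to tend to zero \cite{dbde}. The order $1/N$ has been established in solvable models. Kurlberg and Rudnick \cite{kr} obtained it for Hecke eigenstates of linear maps and conjectured a non-Gaussian limit law. Katz \cite{katz} proved that law for a single Fourier mode at split primes. Shou \cite{shou} obtained Gaussian fluctuations for random bases of the degenerate eigenspaces of Walsh-quantized baker's maps. Gaussian laws are also known for deformed Wigner matrices \cite{cehk}, and for smoothed level counts of randomly perturbed Anosov systems \cite{moy}. Perturbations of linear maps are observed to restore generic behaviour \cite{pert}, but we know of no earlier proof of the $1/\hbar$ law for their eigenstates.

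In the present work we prove the law for deterministic perturbations that are strong enough to mix the Hecke eigenstates. The maps of Ref.~\cite{sankar} are included, with the kick strength within $O(N^{-3/2})$ of an even integer and the parity breaking phase of order $N^{-1/2}$. The dimension $N$ runs through primes of maximal period. We obtain the limit of the velocity distribution and of its second moment. For strong parity breaking we show that the distribution is Gaussian, and we find the constant, which corrects the one given in Ref.~\cite{sankar}. The proof compares the propagator, near a typical level, with an infinite random matrix of the type introduced by Wigner and by Rosenzweig and Porter \cite{wrp}.

\section{The Model}

\subsection{Classical system}

A kick potential $V(q)$, $|q|\le1/2$, defines the torus map $p'=p-V'(q)$, $q'=q+p'$. The sawtooth map and the GSM have, respectively,
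\begin{equation}
V(q)=-\frac{\lambda q^2}{2},\qquad V(q)=\frac{k\cos(2\pi rq)}{4\pi^2r}.
\end{equation}
They are hyperbolic for $\lambda>0$, and for $k>0$, $0<r<1/2$. The GSM tends to the sawtooth map as $r\to0$ with $kr=\lambda$.

For a positive integer $\lambda$ the sawtooth map is linear. Its multipliers are the roots of $y^2-(\lambda+2)y+1$. We call $(N,\lambda)$ \emph{admissible} if $N\ge5$ is prime, $\lambda$ is positive and even, and this polynomial has a root $\kappa$ modulo $N$ that is a primitive root. Every prime $N\ge5$ has admissible partners: choose $\kappa$, and take an even $\lambda\equiv\kappa+\kappa^{-1}-2$. All our estimates are uniform in $\lambda$. In Sec.~\ref{saw} we show that $\lambda$ can also be held fixed.

\subsection{Quantum system}

Put $P=N-1$, $q=n/N$ with $|n|\le P/2$, and $e_N(y)=e^{2\pi iy/N}$. As in Ref.~\cite{sankar}, the propagator is
\begin{equation}\label{prop}
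U_{nn'}=\frac{e^{-i\pi/4}}{\sqrt N}\exp\left[\frac{i\pi(n-n')^2}{N}-2\pi iNV\Big(\frac{n'+\alpha}{N}\Big)\right],
\end{equation}
where the phase $\alpha$ breaks parity. Let $U_0$ be the sawtooth propagator for an admissible pair and $\alpha=0$. Conjugation by $(-1)^n$ does not affect functions of $q$. After it, and up to a phase, $U_0=U_{\rm f}U_{\rm k}$. Here $U_{\rm f}$ has entries $N^{-1/2}e_N((n-n')^2/2)$, and $U_{\rm k}$ is multiplication by $e_N(\lambda n^2/2)$. Division inside $e_N$ and inside characters is modulo $N$.

The translations $T(\xi)\phi(n)=e_N(\xi_2n+\xi_1\xi_2/2)\phi(n+\xi_1)$ satisfy
\[
U_0^{-1}T(\xi)U_0=T(A\xi),\qquad A=\begin{pmatrix}1&1\\ \lambda&1+\lambda\end{pmatrix}.
\]
Following Ref.~\cite{kr01}, we diagonalize $A$ modulo $N$ and use the uniqueness of the Heisenberg representation. This gives a representation in which $U_0$, with a suitable phase, is the dilation $\phi(y)\mapsto\phi(\kappa y)$. In it $e^{2\pi imq}=T(m\xi^0)$, where $\xi^0_1\xi^0_2\ne0$ because $(0,1)$ is not an eigenvector of $A$. The eigenstates are $\delta_0$ and the multiplicative characters $\chi_j/\sqrt P$, $j\in\Z/P\Z$, where $\chi_j(\kappa)=e^{2\pi ij/P}$ and $\chi_j(0)=0$. The levels are therefore equally spaced, and only the eigenvalue $1$ is double.

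Let $\Theta$ be complex conjugation in the position basis followed by $U_{\rm k}^{-1}$. Then $\Theta^2=1$, $\Theta U_0\Theta=U_0^{-1}$, and $\Theta$ commutes with real functions of $q$. We choose a $\Theta$-invariant eigenbasis, so that these functions have real matrices. For $j\ne0$ it consists of $|j\rangle=\gamma_j\chi_j/\sqrt P$ with $|\gamma_j|=1$. The double eigenspace has basis $|0\rangle,|*\rangle$, and we assign the position $j=0$ to $*$. For $j,k\neq0$ and $m\not\equiv0$, the substitution $y=m\xi_1^0(s-1)/2$ gives
\begin{equation}\label{me}
\langle j|e^{2\pi imq}|k\rangle=\frac{\bar\gamma_j\gamma_k\,\chi_{k-j}(m\xi^0_1/2)}{P}\sum_{s}\bar\chi_j(s-1)\chi_k(s+1)e_N(\nu_ms),
\end{equation}
where $\nu_m=m^2\xi_1^0\xi_2^0/2$. By Weil's bound this is $O(N^{-1/2})$. Changing $m$ to $-m$ multiplies it by $(-1)^{j-k}$. Both statements extend to $0$ and $*$, by the same formula for $\chi_0$ and by direct evaluation for $\delta_0$.

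The systems we study are
\begin{equation}\label{U}
U=U_0\exp\big(2\pi if_N(q)/\sqrt N\big).
\end{equation}
The perturbation $f_N$, and the observable $g_N$ below, are real functions on $[-1/2,1/2]$ with uniformly bounded variation. They converge uniformly to $f$ and $g$. Additive constants play no role, so we take $\int f=\int g=0$.

\section{Spectral statistics}

On the scaling (\ref{U}), the perturbation couples neighbouring levels of $U_0$ with a strength comparable to their spacing. Thus $f$ measures the coupling in units of the spacing, and the eigenstates $\psi_j$ of $U$ are not small corrections to those of $U_0$.

\subsection{Level velocities}

Adding $tg_N$ to the potential moves a simple quasienergy at the rate $2\pi N\langle\psi_j|g_N|\psi_j\rangle$. We define scaled velocities and their second moment by
\begin{equation}
v_j=\sqrt N\Big(\langle\psi_j|g_N|\psi_j\rangle-\frac1N\Tr g_N\Big),\qquad\langle v^2\rangle=\frac1N\sum_jv_j^2 .
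\end{equation}
The variance of the unscaled velocity is $2\pi\langle v^2\rangle/\hbar$. Any orthonormal eigenbasis may be used if $U$ has degeneracies.

For a uniformly random real unit vector, the averages of $\psi(n)^4$ and $\psi(n)^2\psi(n')^2$ are $3/[N(N+2)]$ and $1/[N(N+2)]$. The RMT prediction is therefore a Gaussian law with
\begin{equation}\label{rmt}
\langle v^2\rangle_{\rm RMT}\to2\sigma^2,\qquad\sigma^2=\int g^2\,dq .
\end{equation}

\begin{theorem}\label{t1}
Let $N\to\infty$ through admissible pairs. Then $N^{-1}\sum_j\delta_{v_j}$ converges weakly to a probability law $\mu_{f,g}$ that depends only on $f$ and $g$, and
\[
\langle v^2\rangle\to\V(f,g)=\int v^2\,d\mu_{f,g}<\infty .
\]
If the even part of $g$ is nonzero in $L^2$, then $\V(f,g)>0$.
\end{theorem}

\begin{theorem}\label{t2}
Let $g$ be even and $f=\tau f_0$ with $f_0$ odd, both $g$ and $f_0$ being nonzero in $L^2$. Then $\sigma^2\le\V(f,g)\le4\sigma^2$ for every $\tau$. As $\tau\to\infty$, $\V(f,g)\to2\sigma^2$, and $\mu_{f,g}$ tends to the centred Gaussian law of variance $2\sigma^2$.
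\end{theorem}

The next four subsections prove these statements. We write $\lesssim$ for inequalities up to constants, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_2$, $\|\cdot\|_4$ for Schatten norms. At finite $N$, the symbol $\E$ is an average over a uniform base point $x\in\Z/P\Z$ and over independent signs of the basis vectors. These choices change neither the levels nor the velocities.

\subsection{Matrix elements}

For $1\le m\le P/2$ put
\[
Y^m_{jk}=\sqrt N\langle j|\cos2\pi mq+\sin2\pi mq|k\rangle .
\]
These numbers are real and uniformly bounded. Only the cosine contributes when $j-k$ is even, and only the sine when it is odd. A function $h=\sum_m(h^+_m\cos2\pi mq+h^-_m\sin2\pi mq)$ therefore has
\begin{equation}\label{four}
\sqrt N\langle j|h|k\rangle=\sum_mh^\pm_mY^m_{jk},\qquad\pm=(-1)^{j-k}.
\end{equation}
Bounded variation gives $|h_m^\pm|\lesssim1/m$, so the entries (\ref{four}) are $O(\log N)$.

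Let $\mathcal Y^m_{ab}=\mathcal Y^m_{ba}$ be otherwise independent variables with the semicircle density on $[-2,2]$. They have variance $1$.

\begin{lemma}\label{mom}
For each fixed $k$, uniformly in $a_i,b_i\in\Z/P\Z$ and $1\le m_i\le P/2$,
\[
\E\prod_{i=1}^kY^{m_i}_{x+a_i,x+b_i}=\E\prod_{i=1}^k\mathcal Y^{m_i}_{a_ib_i}+O_k(N^{-1/2}).
\]
\end{lemma}

\begin{proof}
Call $\ell=(\{a,b\},m)$ a label, and fix an order $(a,b)$ for it. Let $S_\ell(\chi)$ be the sum over $s$ in (\ref{me}), with $\chi_j=\chi\chi_a$ and $\chi_k=\chi\chi_b$. In the variable $t=(s+1)/(s-1)$ it is, up to a constant phase, the Mellin transform of
\[
\chi_b(t)\,\chi_{a-b}(t-1)\,e_N\big(\nu_m(t+1)/(t-1)\big).
\]
This is the trace function of a rank one sheaf, tame at $0$ and $\infty$, with Swan conductor $1$ at $t=1$. After extension by zero, shift and twist, it defines a geometrically irreducible perverse sheaf $\mathcal M_\ell$ on $\mathbb G_m$. The latter is pure of weight zero and has Euler characteristic $2$.

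We use the following results of Katz \cite{katz}.
\begin{itemize}
\item[(a)] Under middle convolution such objects generate a Tannakian category, with dimension the Euler characteristic and unit $\delta_1$. It has a geometric and an arithmetic group, the former contained in the latter. Each $\chi$, apart from those arising in the monodromy at $0$ and $\infty$, gives a unitary conjugacy class of the arithmetic group. Its trace on an object is the Mellin transform of that object (Chs.~2--6).
\item[(b)] If a geometrically irreducible object is not geometrically isomorphic to a nontrivial multiplicative translate of itself, the identity component of its geometric group acts irreducibly (Cor.~8.3).
\item[(c)] A summand of a tensor product of $k$ of the $\mathcal M_\ell$ or their duals has dimension, generic rank and number of exceptional characters $O_k(1)$ (Ch.~28). If it has no geometric constituent $\delta_1$, its Mellin transform has average $O_k(N^{-1/2})$ over $\chi$. Indeed, the average is the Frobenius trace on the stalk at $1$, which has weight at most $-1$ (proof of Thm.~7.3).
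\end{itemize}
The only singularity of $\mathcal M_\ell$ in $\mathbb G_m$ is $t=1$. By (b), its geometric group contains $SL_2$. Let ${\rm Ad}_\ell$ be the three dimensional adjoint object. Over $\mathbb F_Q$, $Q=N^n$, its trace is $|S_\ell(\chi)|^2/Q-1$.

We claim that distinct labels give geometrically non-isomorphic ${\rm Ad}_\ell$. Write $|S_\ell(\chi)|^2=\sum_t\chi(t)C_\ell(t)$. In the double sum over $s,s'$ put $h_1=(s+1)/(s'+1)$ and $h_2=(s'-1)/(s-1)$. Then $h_1h_2=t$. For $t\ne1$ we have $s-s'=2(t+1-h_1-h_2)/(t-1)$, and $h_1$ takes each value other than $0,1,t$ once. Hence
\begin{equation}\label{kl}
C_\ell(t)=e_N\Big(2\nu_m\frac{t+1}{t-1}\Big)\sum_{h_1h_2=t}\chi_b(h_1)\chi_a(h_2)\,e_N\Big(\!-2\nu_m\frac{h_1+h_2}{t-1}\Big)-\chi_a(t)-\chi_b(t).
\end{equation}
Over $\mathbb F_Q$ the characters are composed with the trace and the norm.

The first term of (\ref{kl}) comes from the rank two Kloosterman sheaf with characters $\chi_a,\chi_b$. That sheaf is pure, has tame determinant, and has monodromy characters $\chi_a,\chi_b$ at $0$ \cite[Thms.~4.1.1, 7.4.1]{gkm}. Here it is pulled back by $4\nu_m^2t/(t-1)^2$ and twisted by the displayed exponential and by a multiplicative character of $t-1$. Call the result $\mathcal K_\ell$. Its monodromy at $0$ determines $\{a,b\}$. The wild part of its determinant at $1$ is that of $e_N(8\nu_m/(t-1))$, which determines $\nu_m$ and hence $m$.

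Suppose that ${\rm Ad}_\ell\cong{\rm Ad}_{\ell'}$ geometrically. These objects are geometrically irreducible, so their traces over $\mathbb F_Q$ differ by a factor $\zeta^n$ with $|\zeta|=1$. Mellin inversion gives $C_\ell(t)=\zeta^nC_{\ell'}(t)+O(1)$ for $t\ne1$, uniformly in $n$. Deligne's orthogonality relations \cite{deligne} then show that the weight one sheaves $\mathcal K_\ell$ and $\mathcal K_{\ell'}$ are geometrically isomorphic. So $\ell=\ell'$, which proves the claim.

By Goursat's lemma, for distinct labels the geometric group of $\bigoplus{\rm Ad}_\ell$ is $\prod PGL_2$. The arithmetic group cannot be larger. It also follows that the geometric group of $\bigoplus\mathcal M_\ell$ contains $\prod SL_2$.

Now regard the pairs $\{a_i,b_i\}$ as edges of a graph. If a vertex has odd degree, both expectations vanish by the sign symmetry. Otherwise, orient the edges so that in-degrees equal out-degrees. The phases $\gamma_j$ then cancel. Apart from $O(k)$ values of $x$, the product of the $Y$'s is a constant phase times a product of factors $\sqrt NS_\ell(\chi_x)/P$ and their conjugates.

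If a label occurs an odd number of times, the element $-1$ of its $SL_2$ acts by $-1$. The average is then $O(N^{-1/2})$ by (c). If each label occurs $2n_\ell$ times, the product is $\prod(1+\Tr{\rm Ad}_\ell)^{n_\ell}+O(1/N)$. By (c), its average is $\prod\int_{SU(2)}(\Tr u)^{2n_\ell}du+O(N^{-1/2})$. These integrals are the semicircle moments.
\end{proof}

We also need a bound that holds at every base point. The counting argument is Bourgain's \cite{bour07}.

\begin{lemma}\label{det}
There is $c\in(0,1/8]$ with the following property. If $\Pi$ projects on the basis states within distance $N^{3/4}$ of any $x$, then $\|\Pi e^{2\pi imq}\Pi\|\lesssim N^{-c}$ for all $m\not\equiv0$.
\end{lemma}

\begin{proof}
Let $n=\lfloor N^{1/8}\rfloor$, and let $Z$ be the average of $U_0^{-t}e^{2\pi imq}U_0^t$ over $1\le t\le n$. The eigenphases in the range of $\Pi$ differ by $O(N^{-1/4})$. Hence $\Pi e^{2\pi imq}\Pi=\Pi Z\Pi+O(N^{-1/8})$.

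Both $\kappa$ and $\kappa^2$ have order at least $P/2$. Theorem 2 of Ref.~\cite{bour05} therefore gives an absolute $\delta>0$ such that, for large $N$ and $(y,y')\ne(0,0)$,
\[
\Big|\sum_{t\le n}e_N(y\kappa^t+y'\kappa^{-t})\Big|\le nN^{-\delta}.
\]
A product of translations has zero trace unless their vectors sum to zero. Detecting this condition with additive characters gives
\[
\|Z\|^{2k}\le\Tr(Z^*Z)^k\le N(N^{-2}+N^{-2k\delta}).
\]
Take $k\ge1/\delta$.
\end{proof}

\subsection{Local spectrum}

We pass to a Hermitian problem by the tangent transformation of Fishman, Grempel and Prange \cite{fgp}. Put $F=\pi f_N(q)/\sqrt N$, and adjust the constant in $f_N$ so that $\Tr\tan F=0$. Replace $U$ by the conjugate operator $e^{iF}U_0e^{iF}$, which has the same velocities. Write its eigenvalues as $e^{2\pi iE_j/P}$. Define
\[
X=\frac P\pi\tan F,\qquad W=\sqrt N\Big(g_N-\frac1N\Tr g_N\Big).
\]
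Both have the form (\ref{four}), with coefficients $O(1/m)$ that converge to those of $f$ and $g$. Their norms are $O(\sqrt N)$.

From now on, sites $a=j-x$ and levels $E_j$ are measured from the base point, modulo $P$. For $\im z>0$ let $D(z)$ be diagonal with entries $D_a(z)=(P/\pi)\tan(\pi(a-z)/P)$, and put
\[
G=(D+X)^{-1},\qquad K=GWG.
\]
The unitary factors $e^{-2\pi i(x+z)/P}U_0$ (unitary for real $z$) and $e^{2iF}$ are the Cayley transforms of $\pi D/P$ and $\pi X/P$. We use the identity
\[
1-\frac{1+id}{1-id}\,\frac{1+iy}{1-iy}=-2i(1-id)^{-1}(d+y)(1-iy)^{-1},
\]
which does not require $d$ and $y$ to commute. It gives
\begin{equation}\label{cay}
G(z)=\cos F\,\big[\rho(z)+(\pi/P)^2X\big]\cos F,\qquad
\rho(z)=\sum_j\frac\pi P\cot\frac{\pi(E_j-z)}P\,|\psi_j\rangle\langle\psi_j| .
\end{equation}

Take $z=iM$ with $1\le M\le\sqrt N$, and let $|E_j|\le2M$. The eigenvalue $\rho_j$ of $\rho$ has modulus comparable to $1/M$. Since $\cos F=1+O(1/N)$, the $\psi_j$-diagonal elements of $G$ and $K$, with the outer factors $\cos F$ removed, are $\rho_j(1+O(1/N))$ and $\rho_j^2(v_j+O(N^{-1/2}))$. Consequently
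\begin{equation}\label{loc}
\sum_{|E_j|\le2M}(1+v_j^2)\lesssim M^2\|G(iM)\|_2^2+M^4\|K(iM)\|_2^2 .
\end{equation}

To treat $G$ and $K$ together, set
\[
\bX=\begin{pmatrix}X&W\\0&X\end{pmatrix},\qquad
\bG=(D(i)+\bX)^{-1}=\begin{pmatrix}G(i)&-K(i)\\0&G(i)\end{pmatrix}.
\]
Let $L$ run over powers of $2$, and let $\Pi_L$ project on the sites $|a|\le L$ other than $*$. Let $\bG_L$ be the inverse formed in this window, extended by zero, with blocks $G_L$ and $-K_L$. Since $\im D_a(i)\le-1/2$, we have $\|G_L\|\le2$.

The same definitions apply to the \emph{limiting array}. It has sites $a\in\Z$, diagonal $D_a(z)=a-z$, and entries
\[
X_{ab}=\sum_mf^\pm_m\mathcal Y^m_{ab},\qquad W_{ab}=\sum_mg^\pm_m\mathcal Y^m_{ab}.
\]
These entries are symmetric random variables and are sub-Gaussian.

Introduce the weights and norms
\[
w_M(a)=\max(|a|,M),\qquad b_x(M)=\|w_M^{-1/2}\bX w_M^{-1/2}\| .
\]
The norm $b_x(M)$ is nonincreasing in $M$. There is an absolute $\theta>0$ such that $|D_a(iM)|$ and $|D_a(i)-iM|$ are at least $2\theta w_M(a)$ for $1\le M\le\sqrt N$. We claim that $b_x(M)\le\theta$ implies
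\begin{equation}\label{apr}
\|w_M^{1/2}G(iM)w_M^{1/2}\|\lesssim1,\qquad\|w_M^{1/2}\bG w_M^{1/2}\|\lesssim M^2,
\end{equation}
and the same in any window. The first bound is a Neumann series, and it holds also for $G'=(D(i)+X-iM)^{-1}$. Then the identity
\[
G(i)=G'-iMG'^2-M^2G'G(i)G'
\]
bounds the weighted norm of $G(i)$ by $O(M)$. That of $K(i)$ is therefore $O(M^2)$.

\begin{lemma}\label{trunc}
There is $\epsilon_0\in(0,1/4)$ for which the following hold. Here $L_*$ is the largest power of $2$ not exceeding $N^{\epsilon_0}$, and $B=\{x:b_x(L_*)>\theta\}$.
\begin{itemize}
\item[(a)] $\#\{x:b_x(L_*)>\theta/2\}\lesssim N^{1/2}\log^CN$ for some constant $C$.
\item[(b)] $\E\|\bG_{2L}-\bG_L\|_2^4\lesssim L^{-1/2}$ for $L<L_*$, and $\E\,1_{x\notin B}\|\bG-\bG_{L_*}\|_2^4\lesssim L_*^{-1/2}$.
\item[(c)] For the limiting array the first estimate in (b) holds for all $L$. Almost surely $\|w_1^{1/2}\Pi_L(\bG_{2L}-\bG_L)\|\lesssim L^{-1/7}$ for all large $L$.
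\end{itemize}
\end{lemma}

\begin{proof}
We compare the window $L$ with a larger window $L'$. This is either $2L$, or the whole space when $L=L_*$. In both cases $\log L'\lesssim\log 2L$. Subscripts ${\rm i}$ and ${\rm s}$ denote the inner window and the remaining shell. In this proof $b_x$ is formed in the larger window.

\emph{Moments.} First let the entries be independent. Let $X',X''$ each be $X$ or $W$, and suppose $|c_b|\lesssim1/w_M(b)$. In $\sum_bc_bX'_{ab}X''_{ba'}$ the terms with $b\notin\{a,a'\}$ are independent. By the Marcinkiewicz--Zygmund inequality, the sum differs from its mean by $O_p(M^{-1/2})$ in $L^p$. The mean vanishes unless $a=a'$.

For $c_b=1/w_M(b)$ the mean is $O(\log L')$. For $c_b=1/D_b(i)$ on the shell it is $O(1/L)$. The reason is that the covariances depend only on the parity of $a-b$, and $1/D_b(i)+1/D_{-b}(i)=O(b^{-2})$. Now use $\|Z\|^2\le\|Z^2\|_2$ for symmetric $Z$, and Minkowski's inequality. In every $L^p$ we obtain
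\begin{equation}\label{lp}
b_x(M)\lesssim M^{-1/4}(\log L')^{1/2},\qquad
J:=\|w_1^{-1/2}\bX_{\rm is}D(i)^{-1}\bX_{\rm si}w_1^{-1/2}\|_2\lesssim L^{-1/2}\log L' .
\end{equation}

At finite $N$, omit the state $*$ for the moment. An even power of any Hilbert--Schmidt norm used above is a polynomial in the $Y$'s. The absolute values of its coefficients sum to at most a power of $\log N$. By Lemma \ref{mom}, the corresponding moment bound holds with an added error $N^{-1/2}\log^CN$.

The entries involving $*$ are $O(\log N)$. They change $b_x(M)$ by at most $M^{-1/2}\log^CN$, and they change $J$ by at most $L^{-1}\log^CN$ if $|x|>L$. This matters only for $L=L_*$, where both changes are negligible. Markov's inequality with a large $p$ now gives (a), for any fixed $\epsilon_0$.

\emph{A good event.} Put $M=L^{1/100}$. Let $\Omega$ be the event
\[
b_x(M)\le\theta,\qquad b_x(L)\le L^{-1/5},\qquad J\le L^{-1/5},
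\]
with the further condition $|x|>L$ when $L=L_*$. For a sufficiently large fixed $p$, (\ref{lp}) bounds the probability of its complement by
\[
O\big(L^{-10}+L^{Cp}N^{-1/2}\log^CN\big).
\]
The second term is absent for the limiting array. Choose $\epsilon_0$ so small that the total is $O(L^{-10})$ for $L\le L_*$.

\emph{Schur complement.} Work on $\Omega$, with $L$ large. Weight $D+\bX$ by $w_M^{-1/2}$ on both sides, and its inverses by $w_M^{1/2}$. The weighted inverse of the shell block differs from that of $D_{\rm s}$ by $O(L^{-1/5})$. So
\[
\Sigma=\bX_{\rm is}(D+\bX)_{\rm ss}^{-1}\bX_{\rm si}
\]
has weighted norm $O(L^{-1/5})$. The inner block of $\bG_{L'}-\bG_L$ equals $\bG_L\Sigma(\bG_{L'})_{\rm ii}$. By (\ref{apr}) its weighted norm is $O(M^4L^{-1/5})$. The other blocks have weighted norm $O(M^2)$.

To remove the weights, note that $\|w_M^{-1/2}\|_4\lesssim1$. On the shell this Schatten norm is $O(L^{-1/4})$, and the operator norm is at most $L^{-1/2}$. Hence on $\Omega$
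\[
\|\bG_{L'}-\bG_L\|_2+\|w_1^{1/2}\Pi_L(\bG_{L'}-\bG_L)\|\lesssim M^4L^{-1/5}+M^2L^{-1/4}\lesssim L^{-1/7}.
\]

\emph{The complement of $\Omega$.} For $L'=2L$, use $\|\bG_L\|_2\lesssim\sqrt L+\|\Pi_LW\Pi_L\|_2$. The eighth moment of this bound is $O(L^8)$, so by Cauchy--Schwarz the complement contributes $O(L^{-1})$. For $L=L_*$ and $x\notin B$, (\ref{apr}) gives $\|\bG\|_2+\|\bG_L\|_2\lesssim L^2$, and the contribution is $O(L^{-2})$. This proves (b). The Borel--Cantelli lemma gives (c).
\end{proof}

For the limiting array, $\bG_L$ therefore converges in Hilbert--Schmidt norm, almost surely and in $L^4$. Denote the limits of $G_L$ and $K_L$ by $G_\infty$ and $K_\infty$.

\begin{lemma}\label{simple}
Almost surely $G_\infty=(H-i)^{-1}$, where $H$ is a real self-adjoint operator on $\ell^2(\Z)$ with discrete and simple spectrum.
\end{lemma}

\begin{proof}
Let $H_L$ be the matrix $a\delta_{ab}+X_{ab}$ in the window $L$. For a site $a$ put $u_L=(H_L-i)e_a$, so that $G_Lu_L=e_a$. Since $\E\|w_1^{-1/2}u_L\|^2\lesssim\log 2L$, almost surely $\|w_1^{-1/2}u_L\|\le L^{1/10}$ for large $L$. Sum the estimate of Lemma \ref{trunc}(c) over dyadic scales and transpose it. This gives $G_\infty u_L\to e_a$, so $G_\infty$ has dense range.

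The identities $G_L-G_L^*=2iG_LG_L^*=2iG_L^*G_L$ and $G_L^T=G_L$ pass to the limit. Thus $G_\infty$ is the compact resolvent of a real self-adjoint operator $H$. Pairing $G_\infty u_L\to e_a$ with an eigenvector gives
\begin{equation}\label{row}
(E-a)\psi(a)=\lim_L\sum_{|b|\le L}X_{ab}\psi(b).
\end{equation}

Fix $a,b$ for which $X_{ab}$ is not identically zero. Then $X_{ab}$ has a density, and varying it perturbs $H$ by a multiple of the matrix $e_ae_b^T+e_be_a^T$. The eigenvalues form countably many analytic branches \cite{kato}. Two branches either coincide or meet in a countable set. Almost surely, then, all branches through a given eigenvalue coincide. By first order perturbation theory, the above matrix acts as a scalar when compressed to each eigenspace.

Suppose that an eigenspace contains real orthonormal vectors $\psi,\phi$, and put $\zeta=\psi+i\phi$. The scalar condition gives $\zeta(a)\zeta(b)=0$. If $f$ has a nonzero even part, we may take $a=b$, and get $\zeta=0$. If $f$ is odd and nonzero, we may take any $a,b$ of opposite parity, so $\zeta$ is supported on one parity class. The right side of (\ref{row}) vanishes on that class. Hence $\psi$ and $\phi$ are both supported at the single site $a=E$. Both cases are contradictions. For $f=0$ the claim is immediate.
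\end{proof}

\subsection{Second moment}

Lemma \ref{trunc} leaves out about $\sqrt N$ base points. A single $v_j^2$ could be as large as $N$, so these points need a separate estimate.

\begin{lemma}\label{bad}
With the levels measured from $x$, $\displaystyle\sum_{x\in B}\ \sum_{|E_j|\le1}(1+v_j^2)=o(N)$.
\end{lemma}

\begin{proof}
Split the sites at distance $N^{3/4}$ from $x$. Use Lemma \ref{det} on the inner block and $\|\bX\|\lesssim\sqrt N$ on the others. This gives
\[
b_x(M)\lesssim N^{1/2-c}M^{-1}\log N+N^{1/8}M^{-1/2}.
\]
For large $N$, therefore, $b_x(N^{(1-c)/2})\le\theta$ at every $x$. For $x\in B$ let $M(x)$ be the least power of $2$ with $b_x(M(x))\le\theta$. Then $2L_*\le M(x)\le2N^{(1-c)/2}$.

If $M(x)=M$, the first bound in (\ref{apr}) gives
\[
\|G(iM)\|_2\lesssim M^{-1/2},\qquad
\|K(iM)\|_2\lesssim M^{-1}\|w_M^{-1/2}Ww_M^{-1/2}\|_2\lesssim M^{-1}\log^2N.
\]
By (\ref{loc}), the levels within $2M$ of $x$ contribute $O(M^2\log^4N)$.

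Choose a maximal subset $\mathcal S$ of $\{x:M(x)=M\}$ with mutual distances greater than $M$. Let $x\in\mathcal S$ and $|x'-x|\le M/2$. The weight $w_{L_*}$ centred at $x'$ is at most twice the weight $w_{M/2}$ centred at $x$. Hence
\[
b_{x'}(L_*)\ge b_x(M/2)/2>\theta/2 .
\]
Lemma \ref{trunc}(a) now gives $|\mathcal S|\lesssim M^{-1}N^{1/2}\log^CN$. The points with $M(x)=M$ all lie within $M$ of $\mathcal S$, so together they contribute $O(MN^{1/2}\log^{C+4}N)$. The sum over $M$ is $O(N^{1-c/2}\log^{C+4}N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
For fixed $L$, Lemma \ref{mom} and the method of moments show that $\bG_L$ converges in law to its counterpart for the limiting array. Lemma \ref{trunc} then gives convergence in law of $(G(i),K(i))$ to $(G_\infty,K_\infty)$ in Hilbert--Schmidt norm. Here $*$ is placed at an unused site of $\Z$.

Realize this convergence almost surely, by Skorokhod's theorem. By (\ref{cay}), the normal operator $\rho(i)$ converges in norm to $G_\infty$. Since the spectrum of $H$ is simple, the levels in a bounded interval and their eigenprojections converge to those of $H$. The velocities converge to
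\begin{equation}\label{vlim}
v=(E-i)^2\langle\psi|K_\infty|\psi\rangle .
\end{equation}

By (\ref{loc}) with $M=1$ and Lemma \ref{trunc}(b), the sum $\sum_{|E_j|\le1}(1+v_j^2)$ is bounded in $L^2$ on $\{x\notin B\}$. By Lemma \ref{bad}, its expectation on $B$ tends to zero. It is therefore uniformly integrable.

The integer translates of $\Lambda(E)=\max(0,1-|E|)$ sum to $1$. So for every continuous $\Phi$ with $|\Phi(v)|\lesssim1+v^2$,
\begin{equation}\label{palm}
\frac1P\sum_j\Phi(v_j)=\E\sum_j\Lambda(E_j)\Phi(v_j)\ \longrightarrow\
\E_*\Phi(v):=\E\sum_{E\in{\rm spec}\,H}\Lambda(E)\Phi(v).
\end{equation}
This defines $\mu_{f,g}$. The choices $\Phi=1$ and $\Phi=v^2$ give its total mass and the convergence of the second moment.

The left side of (\ref{palm}) is unchanged if $\Lambda$ is translated by an integer, and hence so is $\E_*$. The same argument applies to any bounded continuous function of the eigenprojection that is invariant under translations of the sites and changes of their signs. We refer to this property as stationarity.

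It remains to prove positivity. If $\V=0$, stationarity shows that all velocities (\ref{vlim}) vanish almost surely. Then $\Tr G_\infty K_\infty=0$ almost surely.

Since the even part of $g$ is nonzero, there are $c_1,C_1>0$ such that the event $|W_{00}|\ge c_1$, $|X_{00}|+|W_{00}|\le C_1$ has positive probability. Condition on it. Condition also on $|X_{ab}|+|W_{ab}|\le\delta$ for all other pairs in a window $L_0$, which has positive probability for every $\delta>0$. The conditioned entries remain independent, symmetric and uniformly bounded. The entries with an index outside the window are unchanged.

The proof of Lemma \ref{trunc} thus applies for $L\ge L_0$, uniformly in $\delta\le1$. It gives $\|\bG_\infty-\bG_{L_0}\|_2=O(L_0^{-1/8})$ in conditional $L^4$ norm. As $\delta\to0$, $\|\bG_{L_0}\|_2$ is bounded independently of $L_0$, and
\[
\Tr G_{L_0}K_{L_0}=\frac{W_{00}}{(X_{00}-i)^3}+o(1).
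\]
Take $L_0$ large and then $\delta$ small. Then $\Tr G_\infty K_\infty\ne0$ with positive probability, a contradiction.
\end{proof}

\subsection{Comparison with RMT}

Now let $f=\tau f_0$ be odd and $g$ even. Then $X$ connects sites of opposite parity and $W$ connects sites of equal parity. By (\ref{four}) they involve disjoint sets of the variables $\mathcal Y$. So $W$ is independent of $H$, and its nonzero entries have variance $\sum(g_m^+)^2=2\sigma^2$.

Let $R$ be the diagonal matrix $(-1)^a$. For a real normalized eigenvector $\psi$ of $H$, define its parity and its inverse participation ratio by
\[
R_\psi=\langle\psi|R|\psi\rangle,\qquad I_\psi=\sum_a\psi(a)^4 .
\]
The vectors $\psi_L=(E-i)G_L\psi$ converge to $\psi$, and (\ref{vlim}) is the limit of $\psi_L^TW\psi_L$. Conditionally on $X$, therefore,
\begin{equation}\label{series}
v=\sum_a\psi(a)^2W_{aa}+2\sum_{a<b}\psi(a)\psi(b)W_{ab},
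\end{equation}
an $L^2$-convergent series of independent terms. The two parity classes carry the weights $(1\pm R_\psi)/2$. So the conditional variance is $2\sigma^2(1+R_\psi^2-I_\psi)$, and we obtain the exact formula
\begin{equation}\label{cross}
\V(f,g)=2\sigma^2\big(1+\E_*R_\psi^2-\E_*I_\psi\big).
\end{equation}
Since $0\le I_\psi\le(1+R_\psi^2)/2$, this proves $\sigma^2\le\V\le4\sigma^2$.

The fourth moments of the terms in (\ref{series}) sum to $O(I_\psi^2)$. By Lyapunov's central limit theorem, the rest of Theorem \ref{t2} follows from the next lemma.

\begin{lemma}
$\E_*(R_\psi^2+I_\psi)\to0$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
The nonzero entries of $X$ have variance $\gamma=2\tau^2\int f_0^2$. Fix $\epsilon>0$ and put $\eta=\epsilon\gamma$. Constants may now depend on $\epsilon$, but not on $\tau$ or $L$. The symbol $o(\cdot)$ refers to convergence in probability as first $L\to\infty$ and then $\tau\to\infty$.

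In this proof $G=(H_L-i\eta)^{-1}$. Let $\Pi_\pm$ project on the two parity classes, and set
\[
m_\pm=\Tr\Pi_\pm G,\qquad h=\im\Tr G=\eta\|G\|_2^2,\qquad\omega_\pm=i\eta+\gamma m_\mp .
\]
Write $\omega_a=\omega_\pm$ according to the class of $a$. A superscript $(a)$ denotes removal of the site $a$, and $X_a$ is the corresponding column of $X$. The difference $G-G^{(a)}$ has trace norm at most $1/\eta$. Hence $|h-h^{(a)}|\le1/\eta$, and $|a-\omega_a|$ is comparable to $|a-\omega_a^{(a)}|$.

\emph{One resolvent.} Schur's formula gives
\[
G_{aa}=\frac1{a-\omega_a-\delta_a},\qquad\delta_a=X_a^TG^{(a)}X_a-\gamma m_\mp .
\]
Apply the moment inequality for quadratic forms in independent variables. Conditionally on the other columns, every $L^p$ norm of $\delta_a$ is at most a constant times
\[
\gamma\big(\|G^{(a)}\|_2+1/\eta\big)\lesssim\big(\eta(1+h^{(a)})\big)^{1/2}.
\]
Since $\sum_a|a-\omega_a|^{-2}\lesssim1/\eta$, the quantity $\Delta=\sum_a|\delta_a|^2/|a-\omega_a|^2$ satisfies $\E\Delta\lesssim1+\E h$.

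We have $G_{aa}-(a-\omega_a)^{-1}=G_{aa}\delta_a/(a-\omega_a)$. Denote a sum over one class by $\sum^\pm$. Then
\begin{equation}\label{sc}
\Big|m_\pm-\sum\nolimits^\pm\frac1{a-\omega_\pm}\Big|\le\Big(\frac{h\Delta}\eta\Big)^{1/2},\qquad
\sum_a\Big|G_{aa}-\frac1{a-\omega_a}\Big|^2\le\frac\Delta{\eta^2}.
\end{equation}
The sum $\sum^\pm(a-\omega_\pm)^{-1}$ has bounded imaginary part and modulus $O(\log L)$. The first inequality gives $\E h\lesssim1+\eta^{-1/2}(1+\E h)$, so $\E h\lesssim1$ for large $\tau$. It also gives $\E|m_\pm|\lesssim\log L$, so $\omega_\pm/L\to0$ in probability.

Comparing sums with integrals, we find $\im m_\pm\to\pi/2$ in $L^1$. The second inequality in (\ref{sc}) then gives
\begin{equation}\label{u}
\sum\nolimits^\pm|G_{aa}|^2=u+o(1/\eta),\qquad\sum\nolimits^\pm G_{aa}^2=o(1/\eta),\qquad
u=\frac{\pi/2}{\eta+\gamma\pi/2}\le\frac\epsilon\eta .
\end{equation}

\emph{Two resolvents.} Let $G^\sharp$ be $G$ or $G^*$, and put $t_\pm=\Tr\Pi_\pm GRG^\sharp$. Note that $|t_\pm|\le h/\eta$. For $b\ne a$ we have $G_{ab}=-G_{aa}(G^{(a)}X_a)_b$. Therefore
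\[
(GRG^\sharp)_{aa}=G_{aa}G^\sharp_{aa}(\pm1+\gamma t_\mp+\delta'_a),\qquad
\delta_a'=X_a^TG^{(a)}RG^{(a)\sharp}X_a-\gamma t_\mp .
\]
As before, the conditional $L^p$ norms of $\delta'_a$ are $O\big(((1+h^{(a)})/\eta)^{1/2}\big)$. Also $|G_{aa}|\le(1+|\delta_a|/\eta)/|a-\omega_a|$. On the event $h\le4$, whose probability tends to one, the expectation of $\sum_a|G_{aa}|^2|\delta_a'|$ is thus $O(\eta^{-3/2})$.

Summing over each class and using (\ref{u}), we get
\[
t_\pm=u(\pm1+\gamma t_\mp)+o(1/\eta)\quad(G^\sharp=G^*),\qquad t_\pm=o(1/\eta)\quad(G^\sharp=G).
\]
It follows that $\Tr RGRG^*=t_+-t_-=2u/(1+\gamma u)+o(1/\eta)$, while $\Tr RGRG=o(1/\eta)$. Hence
\[
\mathcal Q:=\Tr(R\im G\,R\im G)+\sum_a(\im G_{aa})^2\le\frac{3\epsilon}\eta+o(1/\eta).
\]
This bound also holds in expectation, because $0\le\mathcal Q\le2h/\eta$ and $h$ converges in $L^1$. By Hilbert--Schmidt convergence and Fatou's lemma, it holds with $H$ in place of $H_L$.

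On eigenvectors with $|E|\le\eta$, the positive operator $\im G$ has eigenvalues at least $1/(2\eta)$. So
\[
\sum_{|E|\le\eta}(R_\psi^2+I_\psi)\le4\eta^2\mathcal Q .
\]
By stationarity, the expectation of the left side is at least $(2\eta-3)\E_*(R_\psi^2+I_\psi)$. Thus $\limsup_\tau\E_*(R_\psi^2+I_\psi)\le6\epsilon$, and $\epsilon$ was arbitrary.
\end{proof}

\subsection{Sawtooth map}\label{saw}

Let $(N,\lambda)$ be admissible. In (\ref{prop}) take the sawtooth potential with kick strength $\lambda'$ and phase $\alpha$ given by
\begin{equation}\label{win}
\lambda'=\lambda+2\tau'N^{-3/2},\qquad\alpha=\frac{\tau}{\lambda\sqrt N}.
\end{equation}
Expanding $(n+\alpha)^2$ shows that the propagator has the form (\ref{U}), with $f=\tau q+\tau'(q^2-1/12)$. The scaled velocity of Ref.~\cite{sankar} is
\[
z_j=-\frac1{\pi N}\frac{d\phi_j}{d\lambda'}=\langle\psi_j|(q+\alpha/N)^2|\psi_j\rangle ,
\]
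where $e^{-i\phi_j}$ are the eigenvalues. So $g=q^2-1/12$ and $\sigma^2=1/80-1/144=1/180$. For all real $\tau$ and $\tau'$, Theorem \ref{t1} gives
\begin{equation}
\langle z^2\rangle-\langle z\rangle^2\sim\frac{\V}{N},\qquad
{\rm Var}\,\frac{d\phi}{d\lambda'}\sim\frac{\pi\V}{2\hbar},\qquad0<\V<\infty .
\end{equation}

For $\tau'=0$, Theorem \ref{t2} gives $1/180\le\V\le1/45$, and $\V\to1/90$ as $\tau\to\infty$. The two limits can be taken together. Theorem \ref{t1} allows $f_N$ to vary with $N$, so it applies to any convergent sequence of values of $\tau$. Compactness and a diagonal argument then give a function $\tau_*(N)\to\infty$ with the following property. Whenever $\tau'=0$, $\tau\to\infty$ and $\tau\le\tau_*(N)$,
\begin{equation}\label{final}
\langle z^2\rangle=\langle z\rangle^2+\frac{1+o(1)}{90N},
\end{equation}
and the distribution of $\sqrt{90N}\,(z_j-\langle z\rangle)$ tends to the standard Gaussian.

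The prediction in Ref.~\cite{sankar} has $1/(40N)$ in place of $1/(90N)$. The difference comes from replacing $1/[N(N+2)]$ by $1/N^2$ in the off-diagonal sum, which drops the term $-2\langle z\rangle^2/N$. The deviation plotted there is divided by $\langle z^2\rangle\approx1/144$. It therefore tends to zero for either constant and does not distinguish between them.

At $\tau=\tau'=0$ the variance also happens to be $1/(90N)$, in agreement with Ref.~\cite{kr}. There, however, the limit law has compact support. Moreover parity is conserved, so the RMT value would be $1/(45N)$. In (\ref{cross}) the two corrections cancel at $\tau=0$, whereas each vanishes as $\tau\to\infty$.

The GSM is treated in the same way. Fix $kr=\lambda$, keep $\alpha$ as in (\ref{win}), and let $r^2N^{3/2}\to\varrho$. Expanding the cosine gives
\[
f=\tau q-\frac{\pi^2\lambda\varrho}{6}\Big(q^4-\frac1{80}\Big).
\]
The $k$-velocity is proportional to the expectation of $[1-\cos2\pi r(q+\alpha/N)]/(2\pi^2r^2)$, and this function tends to $q^2$. Theorem \ref{t1} applies for every finite $\varrho$, and Theorem \ref{t2} for $\varrho=0$.

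Finally we show that \emph{at least one of $\lambda=2,6,10$ is admissible for infinitely many primes}. This is the argument of Gupta--Murty and Heath-Brown, which Narkiewicz applied to units \cite{hb,gm}. The three multipliers are $2+\sqrt3$, $4+\sqrt{15}$ and $6+\sqrt{35}$. Each can be inverted separately by an automorphism of $\mathbb Q(\sqrt3,\sqrt5,\sqrt7)$, so they are multiplicatively independent.

For primes $N\equiv419\pmod{1680}$, the numbers $3,5,7$ are quadratic residues and $2$ is not. All three multipliers then exist modulo $N$. They are nonresidues, because $(\kappa+1)^2/\kappa=\lambda+4$. Lemma 1 of Ref.~\cite{hb} supplies $\beta>1/4$, $\delta>0$, and at least a constant times $y/\log^2y$ such primes $N\le y$, with the following property. The number $n=(N-1)/2$ is either prime or a product $p_1p_2$ of primes with $n^\beta\le p_1\le n^{1/2-\delta}$.

A multiplier that is not a primitive root has order $2$, $2p_1$ or $2p_2$. Order at most $t$ occurs for only $O(t^2)$ primes, so the first two cases account for $O(y^{1-2\delta})$ primes. If all three have order $2p_2$, they generate a group of size at most $t=2y^{1-\beta}$. By the pigeonhole principle they then satisfy, modulo a prime above $N$, a multiplicative relation with exponents $O(t^{1/3})$. There are $O(t)$ such relations, and on taking norms each accounts for $O(t^{1/3})$ primes. The total $O(t^{4/3})$ is $o(y/\log^2y)$. For all the remaining primes, some multiplier is a primitive root.

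\section{Conclusion}

In this paper we have proved the $1/\hbar$ law for level velocities in deterministic perturbations of hyperbolic linear maps, including the sawtooth map and the GSM. Throughout the scaling window the velocities have a limit law with finite, positive variance. For a perturbation that breaks parity, Eqn.~(\ref{cross}) expresses this variance through the parity and the participation ratio of the limiting eigenstates. As the perturbation grows, the law becomes Gaussian with the RMT variance.

The results are limited to admissible primes and to perturbations that vanish in the classical limit. The function $\tau_*(N)$ is not explicit, and the Gaussian limit is proved only for an odd perturbation and an even observable. The case of fixed non-integer $\lambda$, or fixed $\alpha$, as in the numerical work of Ref.~\cite{sankar}, remains open.

\end{document}
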